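\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\def\HC{\mathcal H}\def\IC{\mathcal I}\def\JC{\mathcal J}
\def\FC{\mathcal F}\def\GC{\mathcal G}\def\DC{\mathcal D}
\def\KC{\mathcal K}\def\LC{\mathcal L}\def\MC{\mathcal M}
\def\CC{\mathcal C}\def\AG{\mathfrak A}
\def\aG{\mathfrak a}\def\bG{\mathfrak b}\def\hG{\mathfrak h}
\def\kG{\mathfrak k}\def\mG{\mathfrak m}\def\pG{\mathfrak p}
\def\ib{\mathbf i}

\begin{document}

\title{Sums over involutions and ideals of Hecke $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Dykema, the reduced Hecke $C^*$-algebra of a free product of three
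or more groups of order $2$ has a simple ideal of finite codimension. We prove
this for every irreducible Coxeter group of finite rank which is neither finite
nor affine, with arbitrary positive parameters, and we describe all the closed
ideals. The main step is a rigidity theorem: a $*$-representation of the Hecke
algebra of subexponential growth has finite-dimensional image. Its proof rests
on a weighted identity resembling the lemma of Bonnaf\'e and Geck that the sum over a class
of involutions is central. As an application, a group acting strongly
transitively on a locally finite thick building of such a type has only finitely
many irreducible tempered representations whose space of Iwahori-fixed vectors
is non-zero and finite-dimensional.
\end{abstract}

\maketitle

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $q=(q_s)_{s\in S}$ be
positive real numbers which agree on conjugate generators. The Hecke algebra
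$\HC$, with standard basis $(T_w)_{w\in W}$, acts on $\ell^2(W)$. Its norm
closure $A=C^*_{r,q}(W)$ is the \emph{reduced Hecke $C^*$-algebra}. It is
finite-dimensional if $W$ is finite, and it has continuous families of
finite-dimensional representations if $W$ is affine. We call $W$
\emph{indefinite} if it is irreducible and neither finite nor affine.

The first results on the ideals of $A$ in indefinite type concern $q=1$, where
$A$ is simple \cite{Fe,Co}. This does not persist: Caspers, Klisse and Larsen
\cite{CKL} observed that $A$ has a one-dimensional representation when $q$ is
far enough from $1$. Klisse \cite{Kl2} proved that, for right-angled groups,
this is the only obstruction to simplicity; see \cite{KP} for finer properties
of some of these simple algebras. If $W$ is a free product of groups of order
$2$, then all the ideals are known by a theorem of Dykema \cite{Dy}. The von
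Neumann completion was decomposed in the right-angled case by Garncarek
\cite{Ga} and by Raum and Skalski \cite{RS}, and Marquis and Raum \cite{MR}
suggested that a similar decomposition should exist in general. A criterion for
simplicity leaves the following question open, in particular for the parameters
of all buildings of large thickness.

\medskip
\begin{quotation}
\textbf{\textit{Problem.}} --- \textit{Let $W$ be indefinite. Find all closed
ideals of $A$, for every value of $q$.}
\end{quotation}
\medskip

The answer involves the \emph{growth rate} of a unital $*$-representation $\pi$
of $\HC$ on a Hilbert space:
\[ r(\pi)=\lim_{n\to\infty}\Bigl\|\sum_{\ell(x)=n}\pi(T_x)\pi(T_x)^*
\Bigr\|^{1/n}.\]

\medskip
\noindent\textbf{\textit{Theorem.}} --- {\itshape
\textbf{Assume that $W$ is indefinite}, and let $q$ be arbitrary. Then:
\begin{itemize}
\item[\rm(a)] The algebra $A$ has a simple closed ideal $\IC$ of finite
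codimension.
\item[\rm(b)] The compact operators in $A$ form a finite-dimensional direct
summand $\FC$, and $\FC\cap\IC=0$. Every closed ideal of $A$ either contains
$\IC$ or is contained in $\FC$. In particular, $A$ has only finitely many
closed ideals.
\item[\rm(c)] A $*$-representation $\pi$ of $\HC$ comes from a representation
of $A/\IC$ if and only if $r(\pi)\leq1$. Thus there are only finitely many
irreducible $*$-representations with $r(\pi)\leq 1$, and they are all
finite-dimensional. Those with $r(\pi)<1$ are the irreducible representations
of $\FC$.
\end{itemize}}
\medskip

The heart of the matter is the case $r(\pi)=1$. Such representations are not
square-integrable, so the von Neumann completion does not see them. In affine
type they come in continuous families. In indefinite type they do occur, in
arbitrarily large dimension (Example~\ref{ex:free}), and we have to show that
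they are rigid.

The ideal $\IC$ is constructed in Section~\ref{sec:ideal}, and the proof of the
theorem is completed in Section~\ref{sec:end}. Rigidity is proved in
Section~\ref{sec:crit}, using an identity resembling an observation of Bonnaf\'e and Geck
\cite[Lemma~1.2]{BG}: for finite $W$, the sum of the $T_w$ over a conjugacy class
of involutions is central. Our sum runs over an infinite class,
namely the class of the involution which exchanges the factors of $W\times W$.
We weight the sum so that it converges. It is then central up to an explicit
error term, and we show that in indefinite type this term is negligible. As a
result, the weighted sum turns an approximate intertwiner into a better one.

Several other ideas are borrowed. The averaging in Section~\ref{sec:ideal}
follows Powers \cite{Po}; for Hecke algebras see \cite{CKL,Kl2}. The use of
projections on half-spaces comes from Klisse \cite{Kl1}. Section~\ref{sec:walls}
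is based on strongly separated walls, as in \cite{CS}. The weights, and the
inequality of Section~\ref{sec:basic}, are modelled on the Patterson--Sullivan
construction and the shadow lemma \cite{Su}.

\section{Hecke algebras, involutions, growth}\label{sec:hecke}

Put $p_s=q_s^{1/2}-q_s^{-1/2}$. The complex $*$-algebra $\HC$ is defined by
$T_w^*=T_{w^{-1}}$ and
\[ T_sT_w=\begin{cases}T_{sw}&\text{if $sw>w$},\\
T_{sw}+p_sT_w&\text{if $sw<w$}.\end{cases}\]
We identify $T_w$ with the unit vector $\delta_w\in\ell^2(W)$. Left and right
multiplications by the $T_w$ are then bounded invertible operators, and
$\tau(h)=\langle h\delta_1,\delta_1\rangle$ is a faithful trace on $A$; see
\cite{DDJO,CKL}. For $X\subseteq W$, let $\Pi_X$ be the projection onto
$\ell^2(X)$ and let $X^c=W\setminus X$. If $\lambda_w$ denotes left translation
by $w$, then
\[T_s=\lambda_s+p_s\Pi_s,\qquad\text{where }\Pi_s=\Pi_{\{w\,\mid\,sw<w\}}.\]

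The next lemma is stated for an arbitrary Coxeter system. For $\sigma=1$ and
constant $f$ it is \cite[Lemma~1.2]{BG}, and the proof is the one given there.

\begin{lem}\label{lem:BG}
Let $\sigma$ be an automorphism of $(W,S)$ with $\sigma^2=1$ which preserves the
parameters. Let $\CC$ be a subset of $\{w\mid\sigma(w)=w^{-1}\}$ which is stable
under the maps $w\mapsto sw\sigma(s)$, $s\in S$. For any function $f$ on $\CC$,
the formal sum $\mathbf T^f=\sum_{w\in\CC}f(w)T_w$ satisfies
\[T_s\mathbf T^f-\mathbf T^fT_{\sigma(s)}
=\sum_{w\in\CC}\bigl(f(w)-f(sw\sigma(s))\bigr)T_{sw}.\]
\end{lem}

\begin{proof}
For $w\in\CC$, the conditions $sw<w$ and $w\sigma(s)<w$ are equivalent. So the
terms involving $p_s$ cancel, and we are left with
$\sum f(w)T_{sw}-\sum f(w)T_{w\sigma(s)}$. Substitute $sw\sigma(s)$ for $w$ in
the second sum.
\end{proof}

Let $\Sigma_n=\sum_{\ell(x)=n}T_xT_x^*$. Each element of length $m+n$ is a
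product of elements of lengths $m$ and $n$. Hence
$\|\pi(\Sigma_{m+n})\|\leq\|\pi(\Sigma_m)\|\,\|\pi(\Sigma_n)\|$ for every
$*$-representation $\pi$. So $r(\pi)$ exists, and $r(\pi)<1$ as soon as
$\|\pi(\Sigma_n)\|<1$ for one value of $n$.

Suppose that $\pi$ acts on $\KC$ and that $r(\pi)\leq1$. For $0<t<1$, we define
a bounded operator $V_t\colon\KC\to\ell^2(W)\otimes\KC$ by
\[V_t\xi=(1-t^2)^{1/2}\sum_{x\in W}t^{\ell(x)}\,\delta_x\otimes\pi(T_x)^*\xi.\]
Note that $V_t^*V_t=(1-t^2)\sum_nt^{2n}\pi(\Sigma_n)$. Operators on $\ell^2(W)$
will act on the first tensor factor.

\begin{coro}\label{cor:BG}
Put $Y_{s,t}=\lambda_s(1-\Pi_s-t^{-1}\Pi_s)$ and $T_{s,t}=T_s-(1-t)Y_{s,t}$. Then
\[T_{s,t}V_t=V_t\,\pi(T_s)\qquad\text{for all $s\in S$}.\]
\end{coro}

\begin{proof}
Apply Lemma~\ref{lem:BG} to $W\times W$, with $\sigma$ the exchange of the
factors, $\CC=\{(x,x^{-1})\mid x\in W\}$ and $f(x,x^{-1})=t^{\ell(x)}$. For the
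generator $(s,1)$, the right-hand side is
\[\sum_{x\in W}(t^{\ell(x)}-t^{\ell(sx)})\,T_{sx}\otimes T_{x^{-1}}.\]
Now send $T_x\otimes T_y$ to $\delta_x\otimes\pi(T_y)\xi$. This gives
$T_sV_t-V_t\pi(T_s)=(1-t)Y_{s,t}V_t$.
\end{proof}

With $f=1$ in this proof, one recovers the classical fact that
$\sum_xT_xhT_x^*$ is central when $W$ is finite.

\medskip
We now fix the geometric notation. Let $E$ be the standard reflection
representation, with basis $(\alpha_s)_{s\in S}$, invariant form $B$ and root
system $\Phi$, normalised by $B(\alpha,\alpha)=1$. A root $\alpha$ defines a
\emph{half-space} $H(\alpha)=\{w\in W\mid w^{-1}\alpha<0\}$ and a \emph{wall}
$\{H(\alpha),H(-\alpha)\}$. The two sides of the wall are exchanged by the
reflection $r_\alpha$. A wall \emph{cuts} a set $X$ if $X$ meets both of its
sides. Exactly $\ell(x^{-1}y)$ walls separate $x$ from $y$.

Let $N(x)$ be the set of walls separating $1$ from $x$, and put
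\[(x|y)=|N(x)\cap N(y)|=\tfrac12\bigl(\ell(x)+\ell(y)-\ell(x^{-1}y)\bigr),
\qquad R(x)=\{y\mid(x^{-1}|y)=0\}.\]
Thus $y\in R(x)$ means that $\ell(xy)=\ell(x)+\ell(y)$, and then
$N(x)\subseteq N(xy)$. In that case, a half-space which contains $x$ but not $1$
also contains $xy$. We write $W_{\leq n}=\{w\mid \ell(w)\leq n\}$.

Let $\DC$ be the span of the $\Pi_X$, where $X$ runs over the Boolean algebra
generated by the half-spaces. This Boolean algebra contains the finite sets and
the sets $R(x)$. Let $\AG$ be the $C^*$-algebra generated by $A$ and $\DC$.

\begin{rema}\label{rem:D}
(a) The formula $T_s=\lambda_s+p_s\Pi_s$ shows that each $h\in\HC$ is a finite
sum $\sum_w\lambda_wd_w$ with $d_w\in\DC$. It also shows that $\lambda_s$ and
all elements of $\HC\DC$ lie in the span of $\DC\HC$.

(b) If $X\subseteq R(x)$, then $T_x\Pi_X=\lambda_x\Pi_X$, and so
$T_x\Pi_XT_x^*=\Pi_{xX}$. Taking $X=R(x)$ and summing over $x$, we get
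$\Sigma_n\geq1-\Pi_{W_{\leq n-1}}$.
\end{rema}

\begin{lem}\label{lem:support}
If $\langle T_g\delta_y,\delta_z\rangle\neq0$, then
$(g^{-1}|y)+(g|z)\geq\ell(g)$.
\end{lem}

\begin{proof}
Expanding $T_gT_y$ along a reduced expression of $y$ shows that $z=gy'$, where
$y'$ is a subword of $y$. So $\ell(g^{-1}z)\leq\ell(y)$. Passing to the adjoint
gives $\ell(gy)\leq\ell(z)$. The sum of these two inequalities is the assertion.
\end{proof}

\section{Walls in indefinite type}\label{sec:walls}

\begin{center}
\fbox{\parbox{0.8\textwidth}{\textbf{Hypothesis.} \textit{In this and all later
sections, $W$ is indefinite.}}}
\end{center}
\medskip

We use the following standard facts; see \cite{BH}, \cite[Chap.~4]{BB} and
\cite[Chap.~5--6]{Hu}.
\begin{itemize}
\item[(W1)] Let $\alpha\neq\pm\beta$ be roots. The four sets
$H(\pm\alpha)\cap H(\pm\beta)$ are all non-empty if and only if
$|B(\alpha,\beta)|<1$. If $B(\alpha,\beta)\geq1$, then one of $H(\alpha)$,
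$H(\beta)$ strictly contains the other.
\item[(W2)] On pairs of roots, $B$ takes only finitely many values in $(-1,1)$.
\item[(W3)] There are only finitely many distinct sets $R(x)$.
\item[(W4)] If the wall of a reflection $r$ separates $x$ from $y$, then
$\ell(x^{-1}ry)<\ell(x^{-1}y)$. Otherwise $\ell(x^{-1}ry)>\ell(x^{-1}y)$.
\item[(W5)] The representation $E$ is faithful, its proper invariant subspaces
lie in the radical of $B$, and $B$ is not positive semidefinite.
\end{itemize}

\begin{defi}
For half-spaces $\kG$ and $\hG$, we write $\kG\Subset\hG$ if
$\kG\subsetneq\hG$ and no wall cuts both $\kG$ and $\hG^c$. In that case, every
wall which cuts $\kG$ has one side contained in $\hG$.
\end{defi}

\begin{lem}\label{lem:deep}
Every half-space $\hG$ contains a half-space $\kG\Subset\hG$.
\end{lem}

\begin{proof}
\emph{Step 1. For any root $\alpha$, the set $B(\alpha,\Phi)$ is unbounded.}
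The vectors $v$ with $B(v,\Phi)$ bounded form an invariant subspace. If it
contained a root, it would be $E$. Then $W$ would act on the irreducible module
$E/\mathrm{rad}(B)$ as a bounded group, and so would preserve an inner product.
By irreducibility, $B$ would be a positive multiple of it, contrary to (W5).

\emph{Step 2. For any roots $\alpha,\gamma$, there is a root $\beta$ with
$|B(\alpha,\beta)|>1$ and $B(\gamma,\beta)\neq0$.} Let
$\Delta=\{\delta\in\Phi\mid B(\gamma,\delta)\neq0\}$. If $\beta$ is a root outside
$\Delta$, then $r_\beta\Delta=\Delta$. Hence the span of $\Delta$ is invariant
under all reflections, and equals $E$.

Suppose that $|B(\alpha,\delta)|\leq1$ for all $\delta\in\Delta$. By (W2), $|B|$
has a least non-zero value $m\leq 1$ on pairs of roots. Choose a root $\beta$
with $|B(\alpha,\beta)|>1/m$; then $\beta\notin\Delta$. For $\delta\in\Delta$ we
have $r_\beta\delta\in\Delta$, and so $|B(\beta,\delta)B(\alpha,\beta)|\leq1$.
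This forces $B(\beta,\delta)=0$. So $\beta$ lies in the radical, which is absurd.

\emph{Step 3.} Let $\alpha,\beta$ be roots with $c=B(\alpha,\beta)>1$. Put
$\beta_0=\alpha$. Put $\beta_1=\beta$ if $H(\beta)\subset H(\alpha)$, and
$\beta_{-1}=\beta$ otherwise. Continue by
\[\beta_{j+1}=-r_{\beta_j}\beta_{j-1}=2c\beta_j-\beta_{j-1}.\]
Then $H(\beta_0)\supsetneq H(\beta_1)\supsetneq\cdots$. In particular, by
Step~2, every half-space strictly contains another one.

For a half-space $\kG\subsetneq\hG$, let $U(\kG)$ be the span of the roots whose
walls cut both $\kG$ and $\hG^c$. Choose $\kG=H(\alpha)$ with $\dim U(\kG)$
minimal, and suppose that $U(\kG)$ contains a root $\gamma$. Take $\beta$ as in
Step~2, with $B(\alpha,\beta)>1$, and form the roots $\beta_j$.

If the wall of a root $\gamma'$ cuts both $H(\beta_n)$ and $\hG^c$, then
$|B(\gamma',\beta_j)|<1$ for $0\leq j\leq n$, by (W1). The sequence
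$B(\gamma',\beta_j)$ has the form $c_1\mu^j+c_2\mu^{-j}$ with $\mu>1$. Unless it
vanishes identically, it takes each value at most twice. So, if $n$ is large
enough, (W2) gives $B(\gamma',\beta)=0$ for all such $\gamma'$. Then
$U(H(\beta_n))\subseteq U(\kG)\cap\beta^\perp\subsetneq U(\kG)$, a
contradiction. Hence $U(\kG)=0$.
\end{proof}

\begin{lem}\label{lem:half}
Let $\hG$ be a half-space.
\begin{itemize}
\item[\rm(a)] Given finitely many walls and finitely many elements of $W$, some
half-space in $\hG$ is cut by none of these walls and contains none of these
elements.
\item[\rm(b)] There are two disjoint half-spaces contained in $\hG$.
\item[\rm(c)] A non-empty intersection of two half-spaces contains a half-space.
\item[\rm(d)] If $w\neq1$, there is a half-space $\kG\subseteq\hG$ with
$w\kG\cap\kG=\varnothing$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose a chain $\hG=\hG_0\Supset\hG_1\Supset\cdots$. An element of $W$ lies
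in only finitely many $\hG_n$. Take a finite set which contains the given
elements and is cut by each of the given walls. It lies in $\hG_n^c$ for some
$n$, and then $\hG_{n+1}$ will do.

(b) There exist three pairwise disjoint half-spaces. Indeed, if $st$ has infinite
order for all $s\neq t$ in $S$, then $|S|\geq3$ and we can use the
$H(\alpha_s)$. Otherwise, take a finite subgroup $\langle s,t\rangle$, a
half-space cut by none of its walls, and the translates of this half-space under
$\langle s,t\rangle$. By (a), we may assume that the wall of $\hG$ cuts none of
the three. Two of them lie on the same side of that wall, and we reflect them in
it if necessary.

(c) Let $y_0$ be a point of the intersection. Let $D$ be the group generated by
the two reflections, and let $\Omega$ be the set of $D$-translates of the two
walls. The roots of the walls in $\Omega$ span a space of dimension at most $2$.
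On the other hand, the roots of three pairwise disjoint half-spaces have mutual
products $\leq-1$, so their Gram determinant is negative and they are linearly
independent. Therefore one of any three pairwise disjoint half-spaces, say
$\hG'$, contains no side of a wall in $\Omega$.

Let $\kG\Subset\hG'$. No wall in $\Omega$ cuts $\kG$ or a $D$-translate of
$\kG$. Take $y\in\kG$, and take $u\in D$ with $\ell(y_0^{-1}uy)$ minimal. By
(W4), $uy$ lies in the intersection. Hence so does $u\kG$.

(d) Let $\hG''\Subset\hG'\Subset\hG$ and $y\in\hG''$. For $s\in S$ we have
$ys\in\hG'$. So the wall of $y\alpha_s$ cuts $\hG'$, and one of its sides lies in
$\hG$. The roots $y\alpha_s$ form a basis of $E$, so $w\pG\neq\pG$ for one of
these sides $\pG$. Then $\pG\setminus w\pG$ or $\pG\setminus w^{-1}\pG$ is
non-empty. By (c), it contains a half-space $\kG$, which has the required
property.
\end{proof}

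\begin{lem}\label{lem:cones}
One can choose half-spaces $\kG_x\subseteq R(x)$, for $x\in W$, which belong to a
finite family and have the following properties.
\begin{itemize}
\item[\rm(a)] If $\ell(x)=n$, then $x\kG_x$ is disjoint from $W_{\leq n}$, and no
wall cuts both of these sets.
\item[\rm(b)] There is a constant $K$ such that, for each $n$, every element of
$W$ lies in at most $K$ of the sets $x\kG_x$ with $\ell(x)=n$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that $R(x)$ contains a half-space. Let $F$ be the finite set of
products of at most $\ell(x)$ reflections in walls of $N(x^{-1})$. By
Lemma~\ref{lem:half}(a), there is a half-space $\kG$ such that no wall of
$N(x^{-1})$ cuts any $u\kG$ with $u\in F$.

If $y\notin R(x)$, reflect $y$ in a wall of $N(x^{-1})\cap N(y)$. By (W4), this
increases $\ell(xy)-\ell(y)$ by at least $2$, and this number always lies
between $-\ell(x)$ and $\ell(x)$. So, starting from $y\in\kG$, we reach
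$uy\in R(x)$ for some $u\in F$. Then $u\kG\subseteq R(x)$.

Now choose half-spaces $\kG_x\Subset\mG_x\subseteq R(x)$ with $1\notin\mG_x$,
depending only on the set $R(x)$. By (W3) they belong to a finite family. If
$\ell(x)=n$, then $W_{\leq n}\subseteq(x\mG_x)^c$, which gives (a).

Choose $y_x\in\kG_x$, of length bounded by a constant $d$. Suppose that
$w\in x\kG_x\cap x'\kG_{x'}$ with $\ell(x)=\ell(x')=n$. A wall in
$N(x')\setminus N(x)$ belongs to $N(w)$ and, by (a), does not cut $x\kG_x$. So
it belongs to $N(xy_x)\setminus N(x)$, which has at most $d$ elements. Since
$\ell(x)=\ell(x')$, we get $\ell(x^{-1}x')\leq2d$. This gives (b).
\end{proof}

\begin{lem}\label{lem:contract}
For any half-spaces $\pG,\pG'$, there is $g\in\pG'$ with $g^{-1}\in\pG$ and
$\Pi_{\pG'^c}T_g\Pi_{\pG^c}=0$.
\end{lem}

\begin{proof}
Let $\pG_1\Subset\pG$, and fix $x_0\in\pG_1$ and $y_0\in\pG^c$. Let $x\in\pG_1$
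and $y\in\pG^c$. A wall in $N(x)\cap N(y)$ fails to cut one of $\pG_1$, $\pG^c$,
and so it lies in $N(x_0)\cup N(y_0)$. Thus $(x|y)$ is bounded on
$\pG_1\times\pG^c$. Choose $\pG_1'\Subset\pG'$ in the same way, and let $m$ be a
bound for both pairs.

By Lemma~\ref{lem:half}(a), (b), there are disjoint half-spaces
$\pG_2\subseteq\pG_1$ and $\pG_2'\subseteq\pG_1'$ which do not meet
$W_{\leq2m}$. Let $r,r'$ be their reflections and put $g=r'r$. Since
$r\in\pG_2\subseteq\pG_2'^c$, we have $g\in\pG_2'$. Similarly $g^{-1}\in\pG_2$.
In particular $\ell(g)>2m$, and Lemma~\ref{lem:support} applies.
\end{proof}

\begin{lem}\label{lem:opp}
There are half-spaces $\aG,\bG$, not containing $1$, such that $(x|y)=0$ for all
$x\in\aG$ and $y\in\bG$.
\end{lem}

\begin{proof}
Take $\aG\Subset\aG_0$ with $1\notin\aG_0$, take $x_0\in\aG$, and put
$\bG=\kG_{x_0^{-1}}$. Let $y\in\bG$. Then $N(y)\cap N(x_0)=\varnothing$, and so
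$y\in\aG_0^c$. Hence a wall in $N(y)$ cuts $\aG_0^c$ and does not cut $\aG$. As
it does not lie in $N(x_0)$, it does not lie in $N(x)$ for any $x\in\aG$.
\end{proof}

\section{A simple ideal}\label{sec:ideal}

Fix $\aG,\bG$ as in Lemma~\ref{lem:opp}, and disjoint half-spaces
$\aG_1,\aG_2\subseteq\aG$. By Lemma~\ref{lem:contract}, there are
$g_1,g_2\in\bG$ with
\[g_i^{-1}\in\aG_i\qquad\text{and}\qquad\Pi_{\bG^c}T_{g_i}\Pi_{\aG_i^c}=0.\]
On $\ell^2(\bG)$, the operator $T_{g_i}$ is translation by $g_i$, and
$g_i\bG\subseteq\bG$. On $\ell^2(\aG)$, the operator $T_{g_i}^*$ is translation
by $g_i^{-1}$, and $g_i^{-1}\aG\subseteq\aG_i$.

For $\ib=(i_1,\dots,i_n)\in\{1,2\}^n$, put
\[g_\ib=g_{i_n}\cdots g_{i_1},\qquad
\aG_\ib=g_{i_1}^{-1}\cdots g_{i_{n-1}}^{-1}\aG_{i_n}.\]
Lengths add in the product $g_\ib$. For fixed $n$, the sets $\aG_\ib$ are
pairwise disjoint, and $g_\ib^{-1}\in\aG_\ib$. In particular, the $g_\ib$ are
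distinct. For a bounded operator $Y$ on $\ell^2(W)$, define
\[\Psi(Y)=\tfrac12\bigl(T_{g_1}^*YT_{g_1}+T_{g_2}^*YT_{g_2}\bigr),\quad
\text{so that}\quad\Psi^n(Y)=2^{-n}\sum_\ib T_{g_\ib}^*YT_{g_\ib}.\]

\begin{lem}\label{lem:powers}
The sequence $\Psi^n(1)$ converges in norm to a positive element $P\in A$, and
$\Pi_\bG P\Pi_\bG=\Pi_\bG$. There is a constant $M$ such that, for all bounded
$Y$ and all $\omega\in\mathbb C$,
\[\limsup_n\|\Psi^n(Y)-\omega P\|\leq M\,\|\Pi_\bG(Y-\omega)\Pi_\bG\|.\]
\end{lem}

\begin{proof}
Let $L=\max\|T_{g_i}\|\geq1$, and let $\mathbb E$ denote the average over
$\ib\in\{1,2\}^n$. The operator $T_{g_\ib}^*$ maps $\ell^2(\bG^c)$ into
$\ell^2(\aG_\ib)$. It does so with norm at most $L$, because all factors except
the one applied first act by translations. Passing to adjoints, and using that
the $\aG_\ib$ are disjoint, we get
\[\mathbb E\,\|\Pi_{\bG^c}T_{g_\ib}\eta\|^2\leq L^22^{-n}\|\eta\|^2.\]
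We also have $\|T_{g_i}\eta\|\leq\|\eta\|+L\|\Pi_{\bG^c}\eta\|$. By induction and
Minkowski's inequality,
\[\mathbb E\,\|T_{g_\ib}\eta\|^2\leq M\|\eta\|^2,\qquad\text{where }
M^{1/2}=1+L^2\sum_{m\geq0}2^{-m/2}.\]
By the Cauchy--Schwarz inequality, $\|\Psi^n(Y)\|\leq M\|Y\|$ for all $Y$, and
\[\|\Psi^n(Y)\|\leq2LM^{1/2}\,2^{-n/2}\|Y\|\qquad\text{if }\Pi_\bG Y\Pi_\bG=0.\]
The second estimate applies to $Y=\Psi(1)-1$, so $\Psi^n(1)$ converges. Each
$T_{g_\ib}$ is isometric on $\ell^2(\bG)$, so $\Pi_\bG P\Pi_\bG=\Pi_\bG$. For the
last assertion, apply the first estimate to $\Pi_\bG(Y-\omega)\Pi_\bG$ and the
second to the rest of $Y-\omega$.
\end{proof}

\begin{defi}
Let $\IC$ be the closed ideal of $A$ generated by $P$; it is non-zero. Let $\FC$
be the ideal of compact operators in $A$, and put
\[\GC=\{h\in A\mid\|h\delta_x\|\to0\text{ as }\ell(x)\to\infty\}.\]
Since $T_s\delta_x$ is a combination of $\delta_x$ and $\delta_{sx}$, the set
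$\GC$ is a closed two-sided ideal. It contains $\FC$.
\end{defi}

\begin{prop}\label{prop:simple}
We have $\GC\cap\IC=0$, and every closed ideal $\JC$ of $A$ which is not
contained in $\GC$ contains $\IC$. In particular, $\IC$ is simple.
\end{prop}

\begin{proof}
If $h\in\GC$, then
$\tau(hPh^*)=\lim_n\mathbb E\,\|h\delta_{g_\ib^{-1}}\|^2=0$, and so $hP=0$. Thus
$\GC\IC=0$, which gives the first assertion.

Now let $h\in\JC\setminus\GC$, and put $k=h^*h$. Choose elements $y_x\in\kG_x$
from a finite set. We have $h\delta_{xy_x}=(h\delta_x)T_{y_x}$, and right
multiplication by $T_{y_x}$ is invertible. So there is $\kappa>0$ such that
$\langle k\delta_{xy_x},\delta_{xy_x}\rangle\geq\kappa$ for infinitely many $x$.

Let $0<\varepsilon<\kappa/2$, and choose $k_0=\sum_{w\in F}\lambda_wd_w\in\HC$
with $\|k-k_0\|\leq\varepsilon$. Take $x$ as above and sufficiently long. By
Lemma~\ref{lem:cones}(a), the function $d_1$ has a constant value $\omega$ on
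$x\kG_x$. Since $\omega=\langle k_0\delta_{xy_x},\delta_{xy_x}\rangle$, we have
$|\omega|\geq\kappa/2$. Repeated use of Lemma~\ref{lem:half}(d) gives a
half-space $\kG\subseteq x\kG_x$ with $w\kG\cap\kG=\varnothing$ for all
$w\in F\setminus\{1\}$. Then $\Pi_\kG k_0\Pi_\kG=\omega\Pi_\kG$.

By Lemma~\ref{lem:contract}, there is $u\in\kG$ with $u^{-1}\in\aG$. Then
$\bG\subseteq R(u)$, and $u\bG\subseteq\kG$ because $1\notin\kG$. Hence
$Y=T_u^*kT_u\in\JC$ satisfies $\|\Pi_\bG(Y-\omega)\Pi_\bG\|\leq\varepsilon$. As
$\Psi^n(Y)\in\JC$, Lemma~\ref{lem:powers} shows that the distance from $P$ to
$\JC$ is at most $2M\varepsilon/\kappa$. Letting $\varepsilon\to0$, we get
$P\in\JC$.

Finally, a non-zero closed ideal of $\IC$ is an ideal of $A$ which is not
contained in $\GC$. So it equals $\IC$.
\end{proof}

\section{A basic inequality}\label{sec:basic}

We put $Q=A/\IC$; it remains to understand this quotient. Given a representation
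of $\AG$ on a Hilbert space $\LC$, let $\LC_0=\{\eta\in\LC\mid\IC\eta=0\}$. This
is a closed $A$-invariant subspace. The following inequality says that a vector
of $\LC_0$ is controlled by its part in any one half-space.

\begin{lem}\label{lem:basic}
There is a constant $c$ such that, in every representation of $\AG$,
\[\|T_x^*\eta\|\leq c\,\|\Pi_{x\kG_x}\eta\|\qquad
\text{for all $x\in W$ and $\eta\in\LC_0$}.\]
\end{lem}

\begin{proof}
Let $\eta\in\LC_0$. From $P\eta=0$ and $\Pi_\bG P\Pi_\bG=\Pi_\bG$ we get
$\Pi_\bG\eta=-\Pi_\bG P\Pi_{\bG^c}\eta$. Hence
$\|\eta\|\leq(1+\|P\|)\|\Pi_{\bG^c}\eta\|$.

Let $\kG$ be any half-space. By Lemma~\ref{lem:contract}, there is $g$ with
$\Pi_{\bG^c}T_g=\Pi_{\bG^c}T_g\Pi_\kG$. Applying the previous inequality to
$T_g\eta\in\LC_0$, we obtain
\[\|\eta\|\leq\|T_g^{-1}\|\,(1+\|P\|)\,\|T_g\|\,\|\Pi_\kG\eta\|.\]
Only finitely many half-spaces occur among the $\kG_x$. So there is $c$ with
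$\|T_x^*\eta\|\leq c\|\Pi_{\kG_x}T_x^*\eta\|$ for all $x$. By
Remark~\ref{rem:D}(b), $\|\Pi_{\kG_x}T_x^*\eta\|=\|\Pi_{x\kG_x}\eta\|$.
\end{proof}

Put $C_0=\max(1,c^2K)$, with $K$ as in Lemma~\ref{lem:cones}. We call a
representation $\pi$ of $Q$ \emph{critical} if $\pi(\Sigma_n)\geq1$ for all $n$.

\begin{coro}\label{cor:growth}
Let $\pi$ be a representation of $Q$.
\begin{itemize}
\item[\rm(a)] We have $\|\pi(\Sigma_n)\|\leq C_0$ for all $n$.
\item[\rm(b)] If $\pi(\FC)=0$, then $\pi$ is critical.
\item[\rm(c)] If $\pi$ is irreducible and $\pi(\FC)\neq0$, then $\pi$ is
finite-dimensional and $r(\pi)<1$.
\end{itemize}
\end{coro}

\begin{proof}
Lemmas~\ref{lem:cones} and~\ref{lem:basic} give
\begin{equation}\tag{$*$}
\langle\Sigma_n\eta,\eta\rangle\leq C_0\,\|(1-\Pi_{W_{\leq n}})\eta\|^2
\qquad\text{for all $\eta\in\LC_0$}.
\end{equation}
Every representation of $A$ is a subrepresentation of the restriction of a
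representation of $\AG$; see \cite[2.10.2]{Di}. So (a) follows. By
Remark~\ref{rem:D}(b), $\Sigma_n-1$ is positive modulo compact operators, hence
positive in $A/\FC$. This gives (b).

A $C^*$-algebra of compact operators with a faithful bounded trace is a
$c_0$-sum of matrix algebras. In (c), $\pi$ is therefore the irreducible
representation of one matrix block of $\FC$. So it is finite-dimensional and
occurs in $\ell^2(W)$. Applying ($*$) with $\LC=\ell^2(W)$ gives
$\pi(\Sigma_n)\to0$.
\end{proof}

The next result will dispose of the error term in Corollary~\ref{cor:BG}.

\begin{prop}\label{prop:ergodic}
Consider a representation of $\AG$ on $\LC$. Let $\KC\subseteq\LC_0$ be a closed
$A$-invariant subspace such that $\Pi_F\KC=0$ for all finite $F\subseteq W$. If
$\eta\in\LC_0$ is orthogonal to $\KC$, then $\eta$ is orthogonal to $\DC\KC$.
\end{prop}

\begin{proof}
Let $\MC$ be the closed span of $\DC\KC$. It contains $\KC$, it is $A$-invariant
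by Remark~\ref{rem:D}(a), and $\Pi_F\MC=0$ for finite $F$. The projection of
$\eta$ onto $\MC$ still lies in $\LC_0$ and is orthogonal to $\KC$. So we may
assume that $\eta\in\MC$, and we have to show that $\eta=0$.

Let $\eta_0$ be in the span of $\DC\KC$. We can write
$\eta_0=\sum_j\Pi_{X_j}\xi_j$, where $\xi_j\in\KC$ and the $X_j$ are the regions
defined by a finite set of walls. Choose $n$ such that all these walls cut
$W_{\leq n}$.

Let $\ell(x)=n$. By Lemma~\ref{lem:cones}(a), the set $x\kG_x$ lies in a single
$X_j$. Now $T_x^*\eta$ is orthogonal to $T_x^*\xi_j\in\KC$, and
$\eta-\xi_j\in\LC_0$. So Lemma~\ref{lem:basic} gives
\[\|T_x^*\eta\|\leq\|T_x^*(\eta-\xi_j)\|\leq c\,\|\Pi_{x\kG_x}(\eta-\xi_j)\|
=c\,\|\Pi_{x\kG_x}(\eta-\eta_0)\|.\]
We square and sum over $x$. By Remark~\ref{rem:D}(b) and
Lemma~\ref{lem:cones}(b),
\[\|\eta\|^2\leq\langle\Sigma_n\eta,\eta\rangle\leq C_0\|\eta-\eta_0\|^2.\]
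Since $\eta_0$ can be taken arbitrarily close to $\eta$, we get $\eta=0$.
\end{proof}

\section{The critical case}\label{sec:crit}

Let $\pi,\pi'$ be representations of $Q$ on $\KC,\KC'$. For a bounded operator
$a\colon\KC'\to\KC$, we put
\[\partial_sa=\pi(T_s)a-a\pi'(T_s)\qquad\text{and}\qquad
\theta(a)=\max_{s\in S}\|\partial_sa\|.\]

\begin{lem}\label{lem:telescope}
For all $n\geq 0$ and $\xi\in\KC'$, we have
\[\sum_{\ell(x)=n}\bigl\|\bigl(\pi(T_x)^*a-a\pi'(T_x)^*\bigr)\xi\bigr\|^2
\leq C_0^2\,|S|\,n^2\,\theta(a)^2\|\xi\|^2.\]
\end{lem}

\begin{proof}
Choose a reduced expression $s_1\cdots s_n$ for each $x$. Then
\[\pi(T_x)^*a-a\pi'(T_x)^*=\sum_{j=1}^n\pi(T_{s_{j+1}\cdots s_n})^*\,
(\partial_{s_j}a)\,\pi'(T_{s_1\cdots s_{j-1}})^*.\]
For fixed $j$, the triple $(s_1\cdots s_{j-1},\,s_j,\,s_{j+1}\cdots s_n)$
determines $x$. Apply Corollary~\ref{cor:growth}(a) twice to the $j$th term, and
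then apply Minkowski's inequality to the sum over $j$.
\end{proof}

\begin{theo}\label{thm:rigid}
There is a constant $C$ with the following property. Let $\pi$ be a critical
representation of $Q$, let $\pi'$ be any representation of $Q$, and let
$a\colon\KC'\to\KC$ be bounded. Then there is an intertwiner $a_\infty$ with
$\|a-a_\infty\|\leq C\theta(a)$. If $a$ is compact, then $a_\infty$ can be chosen
compact.
\end{theo}

\begin{proof}
Let $\frac12\leq t<1$, and let $V,V'$ be the operators $V_t$ attached to
$\pi,\pi'$. Put $Z=V^*V$. Then $1\leq Z\leq C_0$, because $\pi$ is critical.
Define
\[\tilde a=Z^{-1}V^*(1\otimes a)V'
=(1-t^2)\,Z^{-1}\sum_{n\geq0}t^{2n}\sum_{\ell(x)=n}\pi(T_x)\,a\,\pi'(T_x)^*.\]
The series over $n$ converges in norm, so $\tilde a$ is compact if $a$ is. Put
\[D=(1\otimes a)V'-Va\qquad\text{and}\qquad U=(1\otimes a)V'-V\tilde a.\]
Then $\tilde a-a=Z^{-1}V^*D$ and $U=(1-VZ^{-1}V^*)D$. In particular $V^*U=0$.
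Since $(1-t^2)\sum_nn^2t^{2n}\leq2(1-t)^{-2}$, Lemma~\ref{lem:telescope} gives
\begin{equation}\tag{a}
\max\bigl(\|\tilde a-a\|,\|U\|\bigr)\leq\|D\|\leq\frac{C_1\theta(a)}{1-t},
\qquad\text{where }C_1=C_0\sqrt{2|S|}.
\end{equation}

We now use Corollary~\ref{cor:BG}, for both $V$ and $V'$. As $T_{s,t}$ commutes
with $1\otimes a$, it gives
\begin{equation}\tag{b}
T_{s,t}U-U\pi'(T_s)=-V\,\partial_s\tilde a.
\end{equation}
Multiplying by $V^*$, we get $V^*T_{s,t}U=-Z\,\partial_s\tilde a$. On the other
hand, the adjoint of the same corollary gives $V^*T_{s,t}^*U=\pi(T_s)V^*U=0$.
We subtract these two identities. Since $T_s$ is self-adjoint, only the error
term is left:
\begin{equation}\tag{c}
Z\,\partial_s\tilde a=V^*(Y_{s,t}-Y_{s,t}^*)\,(1-t)U.
\end{equation}
By (a) and (c), $\theta(\tilde a)\leq C_2\theta(a)$, where $C_2$ does not depend
on $t,\pi,\pi',a$.

\medskip
\emph{Claim. There is a value of $t$ such that
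$\theta(\tilde a)\leq\frac12\theta(a)$ for all $\pi,\pi',a$ as in the theorem.}

\medskip
Otherwise, there are $t_k\to1$ and data $\pi_k,\pi_k',a_k$ with $\theta(a_k)=1$
and $\theta(\tilde a_k)>\frac12$. Write $V_k$ for the corresponding operator
$V$, and $\bar U_k$ for $(1-t_k)U$. Both sequences are bounded. By
Corollary~\ref{cor:BG}, $\|T_sV_k-V_k\pi_k(T_s)\|\to0$. By (b),
\[T_s\bar U_k-\bar U_k\pi_k'(T_s)
=(1-t_k)\bigl(Y_{s,t_k}\bar U_k-V_k\,\partial_s\tilde a_k\bigr),\]
and this also tends to $0$ in norm.

Fix a free ultrafilter, and let $\LC$ be the Hilbert ultraproduct of the spaces
$\ell^2(W)\otimes\KC_k$. The algebra $\AG$ acts on $\LC$. The sequences $(V_k)$
and $(\bar U_k)$ define operators $V_\infty$ and $U_\infty$ with values in $\LC$.
They intertwine the ultraproducts of the $\pi_k$ and of the $\pi_k'$,
respectively, with the action of $\HC$ on $\LC$, and hence with that of $A$. So
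their ranges lie in $\LC_0$. These ranges are orthogonal.

The range $\KC_\infty$ of $V_\infty$ is $A$-invariant, and it is closed because
$V_\infty^*V_\infty\geq1$. For finite $F$ we have $\Pi_F\KC_\infty=0$, because
$\|\Pi_FV_k\|=O((1-t_k)^{1/2})$. By Proposition~\ref{prop:ergodic}, the range of
$U_\infty$ is orthogonal to $\DC\KC_\infty$.

The operators $Y_{s,t_k}$ converge in norm to $Y_s=\lambda_s(1-2\Pi_s)$. We have
$Y_s^*=-Y_s$, and $Y_s$ lies in the span of $\DC\HC$. So $Y_s$ maps $\KC_\infty$
into the span of $\DC\KC_\infty$, and therefore
$V_\infty^*(Y_s-Y_s^*)U_\infty=0$. By (c), $\theta(\tilde a_k)\to0$ along the
ultrafilter. This contradiction proves the claim.

Fix $t$ as in the claim, and iterate the map $a\mapsto\tilde a$. By (a), the
iterates converge in norm to an intertwiner $a_\infty$, and
$\|a-a_\infty\|\leq2C_1\theta(a)/(1-t)$.
\end{proof}

\begin{coro}\label{cor:isolated}
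Let $\pi$ be an irreducible representation of $Q$.
\begin{itemize}
\item[\rm(a)] The representation $\pi$ is finite-dimensional.
\item[\rm(b)] There is a constant $C_\pi$ with the following property. If $\pi'$
is a representation of $Q$ and some $a\colon\KC'\to\KC$ satisfies
$\|a\|>C_\pi\theta(a)$, then there is a non-zero intertwiner $\KC'\to\KC$.
\end{itemize}
\end{coro}

\begin{proof}
By Corollary~\ref{cor:growth}, there are two cases.

Suppose first that $\pi$ is critical. Then (b) is contained in
Theorem~\ref{thm:rigid}. The compact operators on $\KC$ have a quasicentral
approximate unit \cite{Ar}. So, taking $\pi'=\pi$, there are compact operators
$a$ of norm $1$ with $\theta(a)$ arbitrarily small. By Theorem~\ref{thm:rigid},
$\pi$ commutes with a non-zero compact operator. Now (a) follows from Schur's
lemma.

Suppose next that $\pi$ is finite-dimensional and $r(\pi)<1$. Put
\[a_t=(1-t^2)^{-1}V^*(1\otimes a)V'
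=\sum_{n\geq0}t^{2n}\sum_{\ell(x)=n}\pi(T_x)\,a\,\pi'(T_x)^*.\]
The inner sum has norm at most $\|\pi(\Sigma_n)\|^{1/2}C_0^{1/2}\|a\|$, so $a_t$
has a norm limit $a_1$ as $t\to1$. By Corollary~\ref{cor:BG},
\[\partial_sa_t=(1+t)^{-1}V^*(Y_{s,t}-Y_{s,t}^*)(1\otimes a)V'.\]
Here $\|V\|\to0$ as $t\to1$, so $a_1$ is an intertwiner. Put
$Z_1=\sum_n\pi(\Sigma_n)\geq1$. Lemma~\ref{lem:telescope} and the
Cauchy--Schwarz inequality give $\|a_1-Z_1a\|\leq C_\pi\theta(a)$, where
\[C_\pi=C_0|S|^{1/2}\sum_nn\,\|\pi(\Sigma_n)\|^{1/2}<\infty.\]
Hence $\|a_1\|\geq\|a\|-C_\pi\theta(a)>0$.
\end{proof}

\section{The ideals of $A$}\label{sec:end}

\begin{prop}\label{prop:finite}
The algebra $Q$ is finite-dimensional.
\end{prop}

\begin{proof}
We may assume that $Q\neq 0$. All its irreducible representations are
finite-dimensional, and its spectrum is compact \cite[3.1.8]{Di}. So it is
enough to show that every point $\pi$ of the spectrum is isolated.

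Suppose that $\pi$ is not isolated, and let $\xi\in\KC$ be a unit vector. By
\cite[3.4.10]{Di}, there are irreducible representations $\pi_k\not\cong\pi$ and
unit vectors $\xi_k\in\KC_k$ such that
\[\langle\pi_k(h)\xi_k,\xi_k\rangle\to\langle\pi(h)\xi,\xi\rangle\qquad
\text{for all $h\in Q$}.\]
Choose $h_1,\dots,h_d\in Q$ such that the vectors $\pi(h_i)\xi$ form an
orthonormal basis of $\KC$. Define $j_k\colon\KC\to\KC_k$ by
$\pi(h_i)\xi\mapsto\pi_k(h_i)\xi_k$. Then $\|j_k\|\to1$ and
$\theta(j_k^*)\to0$. By Corollary~\ref{cor:isolated}(b), $\pi_k\cong\pi$ for
large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
Part (a) follows from Propositions~\ref{prop:simple} and~\ref{prop:finite}.

Since $\GC\cap\IC=0$, the ideal $\GC$ embeds in $Q$ and is finite-dimensional.
So $\GC=eA$ for a central projection $e$. The range of $e$ is the closure of
$eA\delta_1$, which is finite-dimensional. Thus $\GC=\FC$, and (b) follows from
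Proposition~\ref{prop:simple}.

For (c), every representation of $Q$ has $r(\pi)\leq1$, by
Corollary~\ref{cor:growth}(a). For the converse we use the argument of
\cite{CHH}. Suppose that $r(\pi)\leq1$, and let $h\in\HC$ be self-adjoint and
supported in $W_{\leq m}$. Write $h^n=\sum_xb_xT_x$. Then
$\sum_x|b_x|^2=\|h^n\delta_1\|^2\leq\|h\|^{2n}$, and so
\[\|\pi(h)\|^n=\|\pi(h^n)\|\leq\|h\|^n\,
\Bigl\|\sum_{j\leq mn}\pi(\Sigma_j)\Bigr\|^{1/2}.\]
Taking $n$th roots gives $\|\pi(h)\|\leq\|h\|$. Thus $\pi$ extends to $A$. Next,
the elements $g_\ib$ are distinct, so
\[\Psi^n(1)\leq2^{-n}\sum_{j\leq m'n}\Sigma_j,\qquad\text{where }
m'=\max\ell(g_i).\]
Hence $\pi(P)=0$, and $\pi$ factors through $Q$. Finally, an irreducible
representation of $A$ which is non-zero on $\FC$ vanishes on $\IC$. The last
assertion of (c) now follows from Corollary~\ref{cor:growth}(b), (c).
\end{proof}

\begin{exemple}\label{ex:free}
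Let $W=W_0*\langle u\rangle$, where $W_0$ is a finite Coxeter group of rank at
least $2$ and $u$ is a further generator. Let $\pi_0$ be an irreducible
$*$-representation of the Hecke algebra of $W_0$. Then
$\sum_{x\in W_0}\pi_0(T_xT_x^*)$ is a scalar $\gamma>1$. Extend $\pi_0$ to $\HC$
by $\pi(T_u)=-q_u^{-1/2}$.

The sum of the $\pi(T_xT_x^*)$, over those $x\in W$ which involve $u$ exactly
$k\geq1$ times, equals $\gamma^2(\gamma-1)^{k-1}q_u^{-k}$. The lengths of these
elements lie between $k$ and a constant multiple of $k$. The theorem therefore
gives the following.
\begin{itemize}
\item If $q_u>\gamma-1$, then $\pi$ corresponds to a direct summand of $A$.
\item If $q_u=\gamma-1$, then $r(\pi)=1$, and $\pi$ is a quotient of $A$ which is
not a direct summand.
\item If $q_u<\gamma-1$, then $\pi$ does not extend to $A$.
\end{itemize}
So both kinds of finite-dimensional quotient occur in arbitrarily large
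dimension.
\end{exemple}

\begin{rema}
In any $*$-representation we have $T_s^2\geq\min(q_s,q_s^{-1})$, and one
character of $\HC$ attains equality for all $s$. This character has the smallest
growth rate. So the theorem reduces to $\IC=A$ exactly when that rate exceeds
$1$, in agreement with \cite{Kl2}. For the remaining parameters, the theorem
characterises the finitely many blocks of $A/\IC$, but it does not give an
explicit list of them.
\end{rema}

\begin{coro}
Let $G$ be a closed, type-preserving and strongly transitive group of
automorphisms of a locally finite thick building of indefinite type $(W,S)$. Let
$G_0$ be the stabiliser of a chamber. Consider the irreducible unitary
representations of $G$ which are weakly contained in the regular representation
and have non-zero $G_0$-fixed vectors. Only finitely many of them have a
finite-dimensional space of $G_0$-fixed vectors, and all the others are weakly
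equivalent to each other.
\end{coro}

\begin{proof}
Let $p\in C_r^*(G)$ be the averaging projection of the compact open subgroup
$G_0$. The compactly supported $G_0$-bi-invariant functions form the algebra
$\HC$, where $q_s+1$ is the number of chambers in a panel of type $s$; see
\cite[\S19.1]{Da}. The vector state of $1_{G_0}$ is faithful on $pC_r^*(G)p$,
and it restricts to $\tau$. Hence $pC_r^*(G)p\cong A$.

Taking $G_0$-fixed vectors gives a bijection between the representations under
consideration and the irreducible representations of $A$. This bijection
respects weak equivalence. By the theorem, finitely many irreducible
representations of $A$ vanish on $\IC$, and these are finite-dimensional. All
the others have kernel $\FC$, and so are infinite-dimensional.
\end{proof}

\end{document}
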